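\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\zb}{\bar{z}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}

\title{\bf The supersymmetric solutions of gauged matter-coupled
$N=1,d=4$ supergravity with arbitrary superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, locally, all the supersymmetric solutions of $N=1,d=4$
supergravity with arbitrary K\"ahler potential, superpotential and gauge kinetic
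matrix, and with Abelian or non-Abelian gaugings. They are constructed by a
convergent iteration from free holomorphic functions with arbitrary dependence
on a null coordinate. In the ungauged theory without superpotential we integrate
all the equations in closed form, and find electromagnetic waves on cosmic
strings that the existing classification excludes. We also give an explicit,
regular, $1/4$-supersymmetric solution, and prove that null-complete solutions
with closed wave fronts are static products.
\end{abstract}

\section{Introduction}

The classification of the supersymmetric solutions of a supergravity theory has
two parts. One first finds the conditions under which a field configuration
admits a Killing spinor. One then has to solve those conditions, together with
the equations of motion that they do not imply. Since the work of Tod
\cite{Tod} and of Gauntlett \textit{et al.} \cite{GGHPR} the first part has been
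carried out for many theories (see Ref.~\cite{review} for a review). The second
is often left as a system of differential equations whose solvability is unknown.

For $N=1,d=4$ supergravity the problem was addressed in two simultaneous papers.
Ort\'{\i}n \cite{Ortin} studied the ungauged theory without superpotential. He
found $pp$-waves and cosmic strings, and integrated the last Einstein equation
when the scalars depend only on a null coordinate $u$ or only on a transverse
complex coordinate $z$. Gran, Gutowski and Papadopoulos \cite{GGP} allowed for a
gauging and a superpotential. They reduced the Killing spinor equations to
first-order conditions on the fields and classified the backgrounds with more
than one supersymmetry. They did not solve those conditions for the generic
backgrounds, which have just one, and they did not impose the equations of
motion.

Several subclasses have been studied separately: stringy cosmic strings
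\cite{GSVY,CLS}, magnetic and D-term strings \cite{GP1,DKVP}, domain walls
\cite{CGR}, the minimal theory with a cosmological constant \cite{MS} and
near-horizon geometries \cite{GP2,MO}. The static, ungauged, $1/4$-BPS equations
were derived by Carroll, Hellerman and Trodden \cite{CHT}, who gave no explicit
solution.

Our purpose is to carry out the second part of the classification for the general
theory. We will see that the equations split into a nonlinear system on each
wave front, in which $u$ is only a parameter, and three linear equations that
can be solved one after the other. We will prove that there is no local
obstruction at any stage. With $n_{C}$ chiral and $n_{V}$ vector multiplets, all
the solutions are generated by $n_{C}+n_{V}+2$ free functions of $(z,u)$,
holomorphic in $z$, whatever the superpotential and the gauging. To our
knowledge this has not been shown before.

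We will also obtain three more specific results. The first is the general
solution of the theory of Ref.~\cite{Ortin} in closed form. It corrects the
conclusion of that reference that $z$-dependent scalars generically force the
vector fields to be trivial. The second is a regular, explicit solution with
exactly one supersymmetry. The third is a rigidity result for closed wave fronts.

The plan of the paper is the following. Section~\ref{sec-theory} fixes the theory
and Section~\ref{sec-setup} identifies the independent equations of motion. In
Sections~\ref{sec-conf} and \ref{sec-KSE} we rederive the conditions of
Ref.~\cite{GGP} in the variables that we need. In Section~\ref{sec-eom} we
compute the remaining equations and in Section~\ref{sec-general} we solve the
whole system. Section~\ref{sec-special} contains the three specific results and
Section~\ref{sec-conclusions} our conclusions. A curvature computation is left
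to the appendix.

\section{Matter-coupled, gauged, $N=1,d=4$ supergravity}
\label{sec-theory}

We use the theory of Ref.~\cite{Cremmer} in the conventions of Ref.~\cite{FVP},
with mostly plus signature and $8\pi G=1$. The bosonic fields are the metric,
$n_{C}$ complex scalars $Z^{i}$ with K\"ahler metric
$\G_{i\jb}=\partial_{i}\partial_{\jb}\K$, and $n_{V}$ gauge fields $A^{\Lambda}$.
Their action is
\begin{equation}
S=\int d^{4}x\sqrt{|g|}\left[\tfrac12 R
-\G_{i\jb}\D_{\mu}Z^{i}\D^{\mu}\bar Z^{\jb}
-\tfrac14\left(f_{\Lambda\Sigma}F^{\Lambda+}_{\mu\nu}F^{\Sigma+\,\mu\nu}+\cc\right)
-V\right],
\end{equation}
with
\begin{equation}
V=e^{\K}\left(\G^{i\jb}\cD_{i}W\,\overline{\cD_{j}W}-3|W|^{2}\right)
+\tfrac12\cP_{\Lambda}\cP^{\Lambda},
\qquad
\cD_{i}W=\partial_{i}W+W\partial_{i}\K .
\end{equation}
The superpotential $W$ and the symmetric matrix $f_{\Lambda\Sigma}$ are
holomorphic, $\re f$ is positive definite, and
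$\cP^{\Lambda}\equiv(\re f)^{-1|\Lambda\Sigma}\cP_{\Sigma}$.\footnote{The matrix
$f$ of Ref.~\cite{Ortin} differs from ours by an imaginary constant factor.}
The $\cP_{\Lambda}$ are equivariant momentum maps, including Fayet--Iliopoulos
constants, and
\begin{equation}
\label{eq:gaugeinv}
\D Z^{i}=dZ^{i}-A^{\Lambda}k_{\Lambda}{}^{i},
\qquad
k_{\Lambda}{}^{i}=-i\G^{i\jb}\partial_{\jb}\cP_{\Lambda},
\qquad
k_{\Lambda}{}^{i}\cD_{i}W=-i\cP_{\Lambda}W .
\end{equation}
The last equation expresses the gauge invariance of the superpotential. We take
$f_{\Lambda\Sigma}$ to be gauge-covariant, so that there are no generalized
Chern--Simons terms. All couplings and fields are smooth.

We use real gamma matrices. The supersymmetry parameter $\epsilon$ is
left-handed and its complex conjugate $\epsilon^{*}$ is right-handed. In the
splitting $F=F^{+}+F^{-}$ into (anti-)self-dual parts, $F^{-}=\overline{F^{+}}$
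is the part for which $\gamma^{\mu\nu}F^{-}_{\mu\nu}$ annihilates all
left-handed spinors. We will need the composite connection and its curvature,
\begin{equation}
\label{eq:Q}
\Q=\im(\partial_{i}\K\, dZ^{i})+A^{\Lambda}\cP_{\Lambda},
\qquad
d\Q=i\G_{i\jb}\D Z^{i}\wedge\D\bar Z^{\jb}+\cP_{\Lambda}F^{\Lambda},
\end{equation}
and the abbreviation $\cL=e^{\K/2}W$.

The Yang--Mills equations are
\begin{equation}
\label{eq:YM}
\cE_{\Lambda}{}^{\nu}\equiv\D_{\mu}M_{\Lambda}{}^{\mu\nu}+J_{\Lambda}{}^{\nu}=0,
\qquad
M_{\Lambda}=f_{\Lambda\Sigma}F^{\Sigma+}+\cc,
\qquad
J_{\Lambda}=i\partial_{i}\cP_{\Lambda}\D Z^{i}+\cc
\end{equation}
We denote the Einstein and scalar equations by $\cE_{\mu\nu}=0$ and $\cE_{i}=0$.
Contracted twice with a null vector $N$, the former give
\begin{equation}
\label{eq:NEC}
R_{\mu\nu}N^{\mu}N^{\nu}=N^{\mu}N^{\nu}\left(
2\G_{i\jb}\D_{\mu}Z^{i}\D_{\nu}\bar Z^{\jb}
+\re f_{\Lambda\Sigma}F^{\Lambda}{}_{\mu\rho}F^{\Sigma}{}_{\nu}{}^{\rho}\right).
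\end{equation}

\section{Supersymmetric configurations: general setup}
\label{sec-setup}

A configuration $\{g_{\mu\nu},A^{\Lambda},Z^{i}\}$ is supersymmetric if there is
a non-zero solution of the Killing spinor equations (KSEs)
\begin{align}
\left(\nabla_{\mu}+\tfrac{i}{2}\Q_{\mu}\right)\epsilon
+\tfrac12\cL\gamma_{\mu}\epsilon^{*}&=0,\label{eq:KSE1}\\
\left(\gamma^{\mu\nu}F^{\Lambda}{}_{\mu\nu}+2i\cP^{\Lambda}\right)\epsilon&=0,
\label{eq:KSE2}\\
\slashed{\D}Z^{i}\epsilon^{*}-e^{\K/2}\G^{i\jb}\,\overline{\cD_{j}W}\,\epsilon&=0.
\label{eq:KSE3}
\end{align}
We work with the potentials, so the Bianchi identities hold throughout.

The first KSE is a real-linear parallel transport equation, and hence $\epsilon$
has no zeros. Its vector bilinear $l$ is real and null. It can be completed to a
tetrad of 1-forms $(l,n,m,\bar m)$ such that
\begin{equation}
\label{eq:tetrad}
ds^{2}=2\,l\,n+2\,m\,\bar m,
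\qquad
\slashed{l}\epsilon=\slashed{\bar m}\epsilon=0,
\qquad
\slashed{m}\epsilon=\sqrt2\,\epsilon^{*}.
\end{equation}
This fixes the tetrad up to null rotations about $l$. The spinors $\epsilon$ and
$\slashed{n}\epsilon^{*}$ are a basis of the left-handed spinors. It follows from
Eq.~(\ref{eq:tetrad}) that the 2-forms $F^{+}$ are spanned by $l\wedge\bar m$,
$n\wedge m$ and $m\wedge\bar m-l\wedge n$.

\subsection{Killing spinor identities}

In a locally supersymmetric theory with bosons $\phi^{b}$ and fermions
$\phi^{f}$, any bosonic configuration with Killing spinor $\epsilon$ satisfies
$\sum_{b}(\delta S/\delta\phi^{b})\,\partial(\delta_{\epsilon}\phi^{b})/\partial\phi^{f}=0$
\cite{KO,BO}. The supersymmetry transformations of the bosons depend neither on
$W$ nor on the gauging. The identities are therefore those of Ref.~\cite{Ortin}:
\begin{equation}
\cE_{\mu\nu}\gamma^{\nu}\epsilon=0,
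\qquad
\cE_{\Lambda\,\nu}\gamma^{\nu}\epsilon=0,
\qquad
\cE_{i}=0 .
\end{equation}
A real 1-form that annihilates $\epsilon$ is proportional to $l$. Thus
$\cE_{\mu\nu}\propto l_{\mu}l_{\nu}$ and $\cE_{\Lambda\,\nu}\propto l_{\nu}$, and
a supersymmetric configuration is a solution if and only if
\begin{equation}
\label{eq:remaining}
\cE_{\Lambda}{}^{\nu}n_{\nu}=0,
\qquad
\cE_{\mu\nu}n^{\mu}n^{\nu}=0 .
\end{equation}

\section{Supersymmetric configurations and solutions}

\subsection{Supersymmetric configurations}
\label{sec-conf}

We expand the two algebraic KSEs in the basis
$\{\epsilon,\slashed{n}\epsilon^{*}\}$. Using the reality of $F^{\Lambda}$, we
find that they are equivalent to
\begin{align}
F^{\Lambda}&=i\cP^{\Lambda}m\wedge\bar m+l\wedge(\phi^{\Lambda}m+\cc),
\label{eq:F}\\
\D Z^{i}&=a^{i}l+b^{i}m
+\tfrac{1}{\sqrt2}e^{\K/2}\G^{i\jb}\,\overline{\cD_{j}W}\,\bar m,
\label{eq:DZ}
\end{align}
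with $\phi^{\Lambda},a^{i},b^{i}$ arbitrary.

For any nowhere vanishing spinor we can write
$\nabla_{\mu}\epsilon=\alpha_{\mu}\epsilon+\beta_{\mu}\slashed{n}\epsilon^{*}$.
Differentiating the bilinear $l$ and the relations (\ref{eq:tetrad}) gives
\begin{equation}
\label{eq:nabla}
\begin{aligned}
\nabla l&=(\alpha+\bar\alpha)\otimes l-\sqrt2\,(\beta\otimes m+\bar\beta\otimes\bar m),\\
\nabla m&=i\theta\otimes m+\kappa\otimes l+\sqrt2\,\bar\beta\otimes n,
\qquad\qquad i\theta\equiv\bar\alpha-\alpha,\\
\nabla n&=-(\alpha+\bar\alpha)\otimes n-\bar\kappa\otimes m-\kappa\otimes\bar m,
\end{aligned}
\end{equation}
for some complex 1-form $\kappa$. Since
$\gamma_{\mu}\epsilon^{*}=l_{\mu}\slashed{n}\epsilon^{*}+\sqrt2\,m_{\mu}\epsilon$,
the gravitino KSE says that $\alpha=-\frac i2\Q-\frac{1}{\sqrt2}\cL m$ and
$\beta=-\frac12\cL l$. It is therefore equivalent to the two equations
\begin{align}
\nabla l&=l\otimes\sigma-\sigma\otimes l,
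\qquad \sigma\equiv\tfrac{1}{\sqrt2}(\cL m+\bar\cL\bar m),\label{eq:dl}\\
i\theta&=i\Q+\tfrac{1}{\sqrt2}(\cL m-\bar\cL\bar m).\label{eq:theta}
\end{align}

By Eq.~(\ref{eq:dl}), $l$ is Killing and $l\wedge dl=0$. We can then choose
coordinates with $l^{\mu}\partial_{\mu}=\partial_{v}$ and $l=\Omega^{-2}du$,
where $\Omega>0$ and the metric are independent of $v$. We call the
two-dimensional spaces of orbits of $\partial_{v}$ at constant $u$ the
\emph{wave fronts}. On them we choose an isothermal coordinate $z$, depending
smoothly on $u$, with $m=\mu\,dz$ modulo $du$. A null rotation removes the $du$
component of $m$, and then
\begin{equation}
\label{eq:frame}
l=\Omega^{-2}du,\qquad m=\mu\,dz,\qquad n=dv+Hdu+\omega,
\qquad \omega=\omega_{z}dz+\omega_{\zb}d\zb .
\end{equation}
Eqs.~(\ref{eq:F}) and (\ref{eq:DZ}) show that in the gauge $A^{\Lambda}_{v}=0$
the vectors and scalars are independent of $v$, so that $\Q_{v}=0$. We write
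$\partial=\partial_{z}$, $\pb=\partial_{\zb}$, denote $\partial_{u}$ by a dot,
and trade $\mu$ for a nowhere vanishing complex function $Y$:
\begin{equation}
\mu=\sqrt2\,\Omega^{-1}e^{-\K/2}Y,
\qquad h\equiv|Y|^{2}e^{-\K},
\qquad \rho\equiv|\mu|^{2}=2h\,\Omega^{-2}.
\end{equation}
The metric becomes
\begin{equation}
\label{eq:metric}
ds^{2}=\Omega^{-2}\left[\,2du\,(dv+Hdu+\omega)+4h\,dz\,d\zb\,\right].
\end{equation}

For this metric $\nabla l=\frac12 dl=l\wedge d\log\Omega$, so Eq.~(\ref{eq:dl})
reduces to $\partial\log\Omega=\cL\mu/\sqrt2$. To impose Eq.~(\ref{eq:theta}) we
compute $\theta$ from the antisymmetric parts of Eqs.~(\ref{eq:nabla}). The basis
dual to $(l,n,m,\bar m)$ is
\begin{equation}
e_{l}=\Omega^{2}(\partial_{u}-H\partial_{v}),\quad e_{n}=\partial_{v},\quad
e_{m}=\mu^{-1}(\partial-\omega_{z}\partial_{v}),\quad e_{\bar m}=\overline{e_{m}} .
\end{equation}
We evaluate $dm$ on $(e_{n},e_{m})$, $(e_{\bar m},e_{m})$ and $(e_{l},e_{m})$,
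and $dn$ on $(e_{m},e_{\bar m})$. As $\beta\propto l$, this gives
\begin{equation}
\label{eq:thetacomp}
\begin{gathered}
i\theta(e_{n})=\partial_{v}\log\mu,\qquad
i\theta(e_{\bar m})=e_{\bar m}(\log\mu),\qquad
i\theta(e_{l})-\kappa(e_{m})=e_{l}(\log\mu),\\
-2i\,\im\kappa(e_{m})=\rho^{-1}(\partial\omega_{\zb}-\pb\omega_{z}).
\end{gathered}
\end{equation}
The $e_{n}$ component of Eq.~(\ref{eq:theta}) is then $\partial_{v}\mu=0$, and
its $e_{\bar m}$ component is $\pb\log(\Omega\mu)=i\Q_{\zb}$.

Collecting these results and Eqs.~(\ref{eq:F}), (\ref{eq:DZ}), we obtain a
system without $u$-derivatives, which we call the \emph{front equations}:
\begin{subequations}
\label{eq:front}
\begin{align}
\D_{\zb}Z^{i}&=\Omega^{-1}\bar Y\,\G^{i\jb}\,\overline{\cD_{j}W},\label{eq:frontZ}\\
\pb\log Y&=\partial_{i}\K\,\pb Z^{i}+i\cP_{\Lambda}A^{\Lambda}_{\zb},\label{eq:frontY}\\
F^{\Lambda}_{z\zb}&=i\rho\,\cP^{\Lambda},\label{eq:frontF}\\
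\partial\Omega&=YW .\label{eq:frontO}
\end{align}
\end{subequations}
The only condition left is the $e_{l}$ component of Eq.~(\ref{eq:theta}), which
by Eqs.~(\ref{eq:thetacomp}) is
\begin{equation}
\label{eq:twist}
\partial\omega_{\zb}-\pb\omega_{z}=-4i\,h\,q,
\qquad
q\equiv\Q_{u}-\partial_{u}\arg Y .
\end{equation}
Without gauging, Eqs.~(\ref{eq:front}) are equivalent to the static equations of
Ref.~\cite{CHT}. For $W=0$ they are the string equations of
Refs.~\cite{GP1,DKVP}.

Eq.~(\ref{eq:frontO}) is a complex equation for a real function, so it has an
integrability condition. Using only Eqs.~(\ref{eq:frontZ}), (\ref{eq:frontY})
and (\ref{eq:gaugeinv}),
\begin{equation}
\label{eq:key}
\pb(YW)=Y\left(\cD_{i}W\,\pb Z^{i}+i\cP_{\Lambda}WA^{\Lambda}_{\zb}\right)
=Y\cD_{i}W\,\D_{\zb}Z^{i}
=\Omega^{-1}|Y|^{2}\G^{i\jb}\cD_{i}W\,\overline{\cD_{j}W}.
\end{equation}
The result is real. Hence $YWdz+\cc$ is closed on each front, and the
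integrability condition holds automatically.

\subsection{Killing spinor equations}
\label{sec-KSE}

The conditions just found are also sufficient. Take $v$-independent fields with
$A^{\Lambda}_{v}=0$ and metric (\ref{eq:metric}), satisfying
Eqs.~(\ref{eq:front}) and (\ref{eq:twist}). Orient the spacetime so that
$l\wedge\bar m$ is of type $F^{+}$. Let $\epsilon$ be the spinor with constant
components in the tetrad (\ref{eq:frame}) that has bilinear $l$ and obeys
Eq.~(\ref{eq:tetrad}).

Eqs.~(\ref{eq:frontF}) and (\ref{eq:frontZ}) give Eqs.~(\ref{eq:F}) and
(\ref{eq:DZ}), and so the algebraic KSEs hold. Since $\partial_{v}$ is Killing,
Eq.~(\ref{eq:frontO}) gives Eq.~(\ref{eq:dl}). Eqs.~(\ref{eq:thetacomp}) then
apply and determine all the components of the real 1-form $\theta$. By
Eqs.~(\ref{eq:frontY}) and (\ref{eq:twist}) they agree with
Eq.~(\ref{eq:theta}). Thus $\epsilon$ is a Killing spinor.

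\subsection{The remaining equations of motion}
\label{sec-eom}

We now compute Eqs.~(\ref{eq:remaining}). From Eq.~(\ref{eq:F}),
\begin{equation}
F^{\Lambda+}=\tfrac i2\cP^{\Lambda}(m\wedge\bar m-l\wedge n)
+F^{\Lambda}_{u\zb}\,du\wedge d\zb .
\end{equation}
Up to a constant, $\sqrt{|g|}=\rho\,\Omega^{-2}$. Raising indices, we find
\begin{align}
\sqrt{|g|}\,M_{\Lambda}&=i\Omega^{-2}\cP_{\Lambda}
(\pb-\omega_{\zb}\partial_{v})\wedge(\partial-\omega_{z}\partial_{v})
+\partial_{v}\wedge X_{\Lambda},\\
X_{\Lambda}&=\rho\,\im f_{\Lambda\Sigma}\cP^{\Sigma}\,\partial_{u}
+f_{\Lambda\Sigma}F^{\Sigma}_{u\zb}\,\partial
+\bar f_{\Lambda\Sigma}F^{\Sigma}_{uz}\,\pb .
\end{align}
We insert this in
$n_{\nu}\D_{\mu}M^{\mu\nu}=\D_{\mu}(M^{\mu\nu}n_{\nu})-\frac12M^{\mu\nu}(dn)_{\mu\nu}$.
After multiplication by $\sqrt{|g|}$ the first term is
$-(\D_{u}X^{u}+\D_{z}X^{z}+\D_{\zb}X^{\zb})$, and the second is
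$2\rho q\cP_{\Lambda}$ by Eq.~(\ref{eq:twist}). The first of
Eqs.~(\ref{eq:remaining}) is therefore the Gauss law
\begin{equation}
\label{eq:Gauss}
\D_{z}\big(f_{\Lambda\Sigma}F^{\Sigma}_{u\zb}\big)
+\D_{\zb}\big(\bar f_{\Lambda\Sigma}F^{\Sigma}_{uz}\big)
+\D_{u}\big(\rho\,\im f_{\Lambda\Sigma}\cP^{\Sigma}\big)
=\rho\left(J_{\Lambda\,u}+2q\cP_{\Lambda}\right).
\end{equation}

The second is Eq.~(\ref{eq:NEC}) with $N=\partial_{u}-H\partial_{v}$. Using
Eq.~(\ref{eq:RNN}) of the appendix, it reads
\begin{equation}
\label{eq:Einstein}
\begin{aligned}
\partial\left[\Omega^{-2}(\dot\omega_{\zb}-\pb H)\right]+\cc
={}&2\rho\left[\G_{i\jb}\D_{u}Z^{i}\D_{u}\bar Z^{\jb}-q^{2}
+\frac{\partial_{u}^{2}\sqrt h}{\sqrt h}-\frac{\ddot\Omega}{\Omega}\right]\\
&+2\,\re f_{\Lambda\Sigma}F^{\Lambda}_{uz}F^{\Sigma}_{u\zb}.
\end{aligned}
\end{equation}

The system is triangular. The front equations involve only $Z^{i}$, $Y$,
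$\Omega$ and $A^{\Lambda}_{z}$. Given these, and because
$F_{uz}=\dot A_{z}-\D_{z}A_{u}$, Eq.~(\ref{eq:Gauss}) is a linear equation for
$A^{\Lambda}_{u}$ in which neither $\omega$ nor $H$ appears. Then
Eq.~(\ref{eq:twist}) is linear in $\omega$, and finally Eq.~(\ref{eq:Einstein})
is linear in $H$. None of these three equations contains $u$-derivatives of its
own unknown.

\subsection{Solutions}
\label{sec-general}

We are going to solve the system for $z$ in the closed unit disc $\Delta$ and
$u$ in an interval $I$. We will use the Cauchy operator
\begin{equation}
(Tg)(z)=\frac1\pi\int_{\Delta}\frac{g(\zeta)}{z-\zeta}\,d^{2}\zeta,
\qquad \pb\,Tg=g .
\end{equation}
It has norm at most $2$ on $C^{0}(\Delta)$. For $0<\nu<1$ and $k\geq0$ it is
bounded from $C^{0}(\Delta)$ to $C^{0,\nu}(\Delta)$ and from $C^{k,\nu}(\Delta)$
to $C^{k+1,\nu}(\Delta)$ \cite{Vekua}. Iterating with $T$ is the classical way
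of constructing pseudoholomorphic discs \cite{NW}. Here we must first eliminate
$\Omega$ and the gauge field.

\paragraph{The front equations.}
A reparametrization of $u$ sets $\Omega=1$ at $z=0$. A gauge transformation,
smooth in $u$, sets $zA_{z}+\zb A_{\zb}=0$. In this radial gauge $A_{z}$ and
$A_{\zb}$ commute, so that $F_{z\zb}$ is linear in $A$ even for a non-Abelian
group. We write $Y=re^{w}$, where the constant $r>0$ measures the size of the
disc, and set $\Phi=(Z^{i},w)$. Radial integration of Eqs.~(\ref{eq:frontO})
and (\ref{eq:frontF}) gives
\begin{align}
\Omega[\Phi](z)&=1+2r\,\re\left\{z\int_{0}^{1}(e^{w}W)(tz)\,dt\right\},
\label{eq:Oint}\\
A^{\Lambda}_{\zb}[\Phi](z)&=2ir^{2}z\int_{0}^{1}t\,
\left(e^{w+\bar w-\K}\,\Omega^{-2}\,\cP^{\Lambda}\right)(tz)\,dt .
\label{eq:Aint}
\end{align}
With these substitutions, Eqs.~(\ref{eq:frontZ}) and (\ref{eq:frontY}) take the
form $\pb\Phi=\mathcal{N}_{r}[\Phi]$, with
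\begin{equation}
\mathcal{N}_{r}^{i}=A^{\Lambda}_{\zb}k_{\Lambda}{}^{i}
+re^{\bar w}\Omega^{-1}\G^{i\jb}\,\overline{\cD_{j}W},
\qquad
\mathcal{N}_{r}^{w}=\partial_{i}\K\,\mathcal{N}_{r}^{i}+i\cP_{\Lambda}A^{\Lambda}_{\zb}.
\end{equation}
Conversely, a smooth solution of $\pb\Phi=\mathcal{N}_{r}[\Phi]$ solves all the
front equations. Eq.~(\ref{eq:frontF}) follows by differentiating
Eq.~(\ref{eq:Aint}). By Eq.~(\ref{eq:key}) the form $YWdz+\cc$ is closed, and
Eq.~(\ref{eq:Oint}) is its primitive, so Eq.~(\ref{eq:frontO}) holds too. The
front equations are thus equivalent to
\begin{equation}
\label{eq:fixed}
\Phi=\Phi_{0}+T\mathcal{N}_{r}[\Phi],
\qquad \pb\Phi_{0}=0 .
\end{equation}

Let $U$ be a coordinate patch of the scalar manifold and
$\mathcal{C}\subset U\times\mathbb{C}$ a compact set. Choose $\delta>0$ so that
the closed $\delta$-neighbourhood $\mathcal{C}_{\delta}$ lies in
$U\times\mathbb{C}$. Let $\Phi_{0}:\Delta\times I\to\mathcal{C}$ be smooth and
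holomorphic in $z$. The couplings and their derivatives are bounded on
$\mathcal{C}_{\delta}$, and radial averaging does not increase the supremum norm.
Hence, for small $r$, at fixed $u$, and for continuous $\Phi,\Phi'$ within
distance $\delta$ of $\Phi_{0}$, we have $\Omega\geq\frac12$ and
\begin{equation}
\label{eq:estimates}
\|\mathcal{N}_{r}[\Phi]\|_{\infty}\leq Cr,
\qquad
\|\mathcal{N}_{r}[\Phi]-\mathcal{N}_{r}[\Phi']\|_{\infty}
\leq Cr\|\Phi-\Phi'\|_{\infty}.
\end{equation}
The constant $C$ depends only on $\mathcal{C}_{\delta}$ and the couplings, and
the first bound holds for any map with values in $\mathcal{C}_{\delta}$. If
$4Cr\leq\min(\delta,1)$, the right-hand side of Eq.~(\ref{eq:fixed}) is a
contraction of this ball into the ball of radius $\delta/2$. The iteration
starting at $\Phi_{0}$ converges to the unique fixed point in the ball.

The fixed point is smooth. Indeed, $\mathcal{N}_{r}$ is built from radial
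averages and compositions with smooth functions, so it is a smooth map on each
$C^{k,\nu}(\Delta)$. As $T$ gains a derivative, $\Phi(\cdot,u)$ belongs to all
these spaces. On each of them $T\,d\mathcal{N}_{r}$ is compact, and
$1-T\,d\mathcal{N}_{r}$ is injective by Eq.~(\ref{eq:estimates}), hence
invertible. The implicit function theorem then shows that $\Phi$ is also smooth
in $u$.

\paragraph{The linear equations.}
Eq.~(\ref{eq:Gauss}) has the form $LA_{u}=s$, where the source $s$ is now known
and
\begin{equation}
(LA_{u})_{\Lambda}=-\D_{z}\big(f_{\Lambda\Sigma}\D_{\zb}A^{\Sigma}_{u}\big)
-\D_{\zb}\big(\bar f_{\Lambda\Sigma}\D_{z}A^{\Sigma}_{u}\big)
+\rho\,\mathcal{M}_{\Lambda\Sigma}(Z,\bar Z)A^{\Sigma}_{u}.
\end{equation}
The matrix $\mathcal{M}$ collects the terms in which $A_{u}$ appears through
$\D_{u}$, $J_{u}$ and $q$. It need not be positive, but it is bounded on
$\mathcal{C}_{\delta}$. For $A_{u}$ vanishing on $\partial\Delta$, an integration
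by parts gives
\begin{equation}
\int_{\Delta}A^{\Lambda}_{u}(LA_{u})_{\Lambda}
=\int_{\Delta}\left(2\,\re f_{\Lambda\Sigma}\,\D_{z}A^{\Lambda}_{u}\,\D_{\zb}A^{\Sigma}_{u}
+\rho\,\mathcal{M}_{\Lambda\Sigma}A^{\Lambda}_{u}A^{\Sigma}_{u}\right).
\end{equation}
Both $\rho$ and $A_{z}$ are uniformly $O(r^{2})$. By the Poincar\'e inequality
this form is coercive for $r$ below a bound that again depends only on
$\mathcal{C}_{\delta}$ and the couplings. By the Lax--Milgram lemma and elliptic
regularity, Eq.~(\ref{eq:Gauss}) has a unique solution for any smooth boundary
values, and this solution is smooth in $u$. We write those values as
$A^{\Lambda}_{u}|_{\partial\Delta}=\re\varphi^{\Lambda}$, with
$\varphi^{\Lambda}(z,u)$ holomorphic in $z$.

Next, Eq.~(\ref{eq:twist}) is solved by
\begin{equation}
\label{eq:omegaint}
\omega_{\zb}=-4iz\int_{0}^{1}t\,(hq)(tz)\,dt .
\end{equation}
Any other solution differs from this one by an exact form, which a shift of $v$
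removes. Finally, the operator acting on $H$ in Eq.~(\ref{eq:Einstein}) is
$-\partial\,\Omega^{-2}\pb-\pb\,\Omega^{-2}\partial$. Its Dirichlet problem
$H|_{\partial\Delta}=\re\chi$, with $\chi(z,u)$ holomorphic in $z$, has a unique
smooth solution.

\paragraph{Completeness.}
Take any supersymmetric solution and any point in it. Bring the solution to the
form of Section~\ref{sec-conf}, with the point at $z=0$, $\Omega=1$ at $z=0$,
and the gauge field in radial gauge. Let $\mathcal{C}$ be the closed ball of
radius $\delta$ around the value of $(Z^{i},\log Y)$ at the point, with $\delta$
so small that $\mathcal{C}_{\delta}\subset U\times\mathbb{C}$.

Rescaling the coordinate $z$ by $r$ replaces $Z^{i}(z)$ by $Z^{i}(rz)$ and
$Y(z)$ by $rY(rz)$. For $r$ and $I$ small enough, $\Phi$ therefore stays within
$\delta/2$ of the centre of $\mathcal{C}$ on all of $\Delta\times I$. The map
$\Phi_{0}\equiv\Phi-T\mathcal{N}_{r}[\Phi]$ is smooth and holomorphic in $z$. By
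Eq.~(\ref{eq:estimates}) it is within $\delta/2$ of $\Phi$, so it takes values
in $\mathcal{C}$, and $\Phi$ is the fixed point found above. After a shift of
$v$, $\omega$ is given by Eq.~(\ref{eq:omegaint}), and $A_{u}$ and $H$ are the
unique solutions with their own boundary values.

We have proved our main result:

\begin{quote}
\itshape
The supersymmetric solutions are, locally, the $v$-independent fields with
$A^{\Lambda}_{v}=0$ and metric (\ref{eq:metric}) that satisfy
Eqs.~(\ref{eq:front}), (\ref{eq:twist}), (\ref{eq:Gauss}) and
(\ref{eq:Einstein}). For each compact $\mathcal{C}$ there is an $r_{0}>0$ such
that, for $r<r_{0}$, any $n_{C}+n_{V}+2$ functions
\[
Z_{0}^{i}(z,u),\qquad w_{0}(z,u),\qquad \varphi^{\Lambda}(z,u),\qquad \chi(z,u),
\]
smooth on $\Delta\times I$, holomorphic in $z$ and with
$(Z_{0},w_{0})\in\mathcal{C}$, determine a smooth supersymmetric solution through
the construction above. Every supersymmetric solution arises in this way in a
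neighbourhood of each of its points.
\end{quote}

Different data can give equivalent solutions. In particular, the function
$w_{0}$ reflects the freedom $z\to z'(z,u)$.

\section{Explicit and global results}
\label{sec-special}

\subsection{The ungauged theory without superpotential}
\label{sec-ungauged}

Let $W=\cP_{\Lambda}=0$, with Abelian vector fields. The front equations say that
$\Omega=\Omega(u)$, that $Z^{i}$ and $Y$ are holomorphic in $z$, and that
$F^{\Lambda}_{z\zb}=0$. By changes of $u$, of $z$ and of gauge we set
$\Omega=Y=1$ and $A^{\Lambda}=A^{\Lambda}_{u}du$. Then $h=e^{-\K}$.

Since $\pb f_{\Lambda\Sigma}=0$, the Gauss law becomes
\begin{equation}
0=\partial(f\,\pb A_{u})+\pb(\bar f\,\partial A_{u})
=2\,\partial\pb\,(\re f\,A_{u}).
\end{equation}
Its general solution is $\re f_{\Lambda\Sigma}A^{\Sigma}_{u}=\re\varphi_{\Lambda}$,
with $\varphi_{\Lambda}(z,u)$ holomorphic in $z$.

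The electromagnetic source in Eq.~(\ref{eq:Einstein}) is a total derivative. To
see this, put $\mathsf{R}=\re f$, $\mathsf{b}=\re\varphi$ and
$\mathsf{S}=\mathsf{b}^{T}\mathsf{R}^{-1}\mathsf{b}$, so that
$\pb\mathsf{S}=2A_{u}^{T}\pb\mathsf{b}-A_{u}^{T}\,\pb\mathsf{R}\,A_{u}$. As
$\mathsf{R}$ and $\mathsf{b}$ are harmonic,
\begin{equation}
\partial\pb\mathsf{S}
=2\,\partial A_{u}^{T}\left(\pb\mathsf{b}-\pb\mathsf{R}\,A_{u}\right)
=2\,\re f_{\Lambda\Sigma}\,\partial A^{\Lambda}_{u}\,\pb A^{\Sigma}_{u}.
\end{equation}

For the scalar sources, let $p=\partial_{i}\K\,\dot Z^{i}$. Then $q=\im p$ and
$\dot h=-2h\,\re p$. Choose a complex function $B$ and a real function $E$ with
\begin{equation}
\label{eq:BE}
\partial\pb B=-h\,p,
\qquad
\partial\pb E=h\left(|p|^{2}-\G_{i\jb}\dot Z^{i}\dot{\bar Z}{}^{\jb}\right).
\end{equation}
Eq.~(\ref{eq:twist}) is solved by $\omega_{\zb}=2\pb B$. The left-hand side of
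Eq.~(\ref{eq:Einstein}) is then $2\ddot h-2\partial\pb H$, and its right-hand
side is $2\ddot h-4\partial\pb E+\partial\pb\mathsf{S}$. Therefore
\begin{equation}
H=2E-\tfrac12\mathsf{S}+\re\chi(z,u).
\end{equation}

If $\K$ is real-analytic, Eqs.~(\ref{eq:BE}) can be integrated at once. We treat
$Z$ and $\bar Z$ as independent arguments of $\K$ and define, locally,
\begin{equation}
\Psi(z,u;\zb,u')=\int_{0}^{z}d\zeta\int_{0}^{\zb}d\bar\zeta\;
\exp\left[-\K\big(Z(\zeta,u),\overline{Z(\zeta,u')}\big)\right].
\end{equation}
Differentiating under the integral shows that $B=\partial_{u}\Psi$ and
$E=\partial_{u}\partial_{u'}\Psi$, evaluated at $u'=u$, solve
Eqs.~(\ref{eq:BE}). \emph{The general local supersymmetric solution of the
ungauged theory without superpotential is}
\begin{equation}
\label{eq:closed}
\begin{aligned}
Z^{i}&=Z^{i}(z,u),\qquad\qquad
A^{\Lambda}=(\re f)^{-1|\Lambda\Sigma}\,\re\varphi_{\Sigma}\;du,\\
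ds^{2}&=2du\,dv
+4\left[\Psi_{z\zb}\,dz\,d\zb+\Psi_{u\zb}\,du\,d\zb+\Psi_{zu'}\,dz\,du
+\Psi_{uu'}\,du^{2}\right]_{u'=u}\\
&\quad+\left[2\,\re\chi-(\re f)^{-1|\Lambda\Sigma}\,
\re\varphi_{\Lambda}\,\re\varphi_{\Sigma}\right]du^{2},
\end{aligned}
\end{equation}
\emph{with $Z^{i}$, $\varphi_{\Lambda}$ and $\chi$ holomorphic in $z$ and
arbitrary smooth functions of $u$.} Subscripts on $\Psi$ denote derivatives.

In many models, including all the special K\"ahler ones,
$e^{-\K}=\eta_{A\bar B}X^{A}\bar X^{\bar B}$ with $X^{A}(Z)$ holomorphic and
$\eta$ a constant Hermitian matrix. The first square bracket in
Eq.~(\ref{eq:closed}) is then simply
\begin{equation}
\eta_{A\bar B}\,d\mathcal{X}^{A}\,d\bar{\mathcal{X}}^{\bar B},
\qquad
\mathcal{X}^{A}(z,u)=\int_{0}^{z}X^{A}\big(Z(\zeta,u)\big)\,d\zeta .
\end{equation}

Let us compare with Ref.~\cite{Ortin}. In its Eq.~(4.31) the Bianchi identities
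are solved by taking $A^{\Lambda}_{u}$ to be the real part of a holomorphic
function. This is what leads, in its Eq.~(4.35), to generically trivial vector
fields on cosmic strings. However, the Bianchi identities hold for any real
$A^{\Lambda}_{u}$, and it is $\re f_{\Lambda\Sigma}A^{\Sigma}_{u}$ that must be
harmonic. Every string background therefore carries $n_{V}$ holomorphic
functions' worth of electromagnetic waves. The simplest example has
$e^{-\K}=Z+\bar Z$, $f=Z=z$, $\varphi=1$ and $\chi=0$. With $x=\re z>0$,
\begin{equation}
ds^{2}=2du\,dv-\frac{du^{2}}{x}+8x\,dz\,d\zb,
\qquad A=\frac{du}{x}.
\end{equation}
In the axion--dilaton model, vector fields of this kind are familiar from the
charged heterotic strings of Refs.~\cite{Sen,DGHW}. Observe also that the choice
$\omega=0$ made in Ref.~\cite{Ortin} is compatible with $Y=1$ only if
$\Q_{u}=0$.

\subsection{A regular solution with one supersymmetry}

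Take as scalar manifold the quadric $\sum_{A=1}^{3}(Z^{A})^{2}=1$ in
$\mathbb{C}^{3}$, with no vector multiplets and
\begin{equation}
\K=\sum_{A}|Z^{A}|^{2}-1,
\qquad
W=\tfrac12\left(c_{1}Z^{1}-ic_{2}Z^{2}\right),
\qquad c_{1},c_{2}\in\mathbb{R}.
\end{equation}
At the real points of the quadric $\K=0$ and $\partial_{i}\K=0$. Let
$z=x^{1}+ix^{2}$ and $\xi=(c_{1}x^{1},c_{2}x^{2},1)$, and set
\begin{equation}
Z^{A}=\xi^{A}/|\xi|,\qquad \Omega=|\xi|,\qquad Y=1,\qquad \omega=H=0 .
\end{equation}
Then $W=Z\cdot\partial\xi=\partial\Omega$, which is Eq.~(\ref{eq:frontO}), and
both sides of Eq.~(\ref{eq:frontY}) vanish. The vector
$\G^{i\jb}\overline{\cD_{j}W}$ is the orthogonal projection of
$\frac12(c_{1},ic_{2},0)=\pb\xi$ on the tangent space. This projection is
$\pb\xi-Z(Z\cdot\pb\xi)=\Omega\,\pb Z$, so Eq.~(\ref{eq:frontZ}) holds. The
linear equations are trivially satisfied, and we have a solution on
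$\mathbb{R}^{4}$ with metric
\begin{equation}
ds^{2}=\frac{2du\,dv+4\,dz\,d\zb}{1+(c_{1}x^{1})^{2}+(c_{2}x^{2})^{2}} .
\end{equation}
Its wave fronts are complete. Its curvature invariants are bounded, because it
is conformally flat and $\partial_{a}\Omega$ and
$\Omega\,\partial_{a}\partial_{b}\Omega$ are bounded. For $c_{2}=0$ it is a
domain wall, and for $c_{1}=c_{2}\neq0$ it is a string whose metric approaches
$AdS_{3}\times S^{1}$.

For $c_{1}c_{2}\neq0$ the vectors $\partial Z^{i}$ and $\pb Z^{i}$ are linearly
independent. Eq.~(\ref{eq:KSE3}) then requires any Killing spinor $\eta$ to obey
$\slashed{m}\eta^{*}=0$ and $\slashed{\bar m}\eta^{*}=\sqrt2\,\eta$. The first
condition makes $\eta$ a multiple of $\epsilon$, the second makes the factor
real, and Eq.~(\ref{eq:KSE1}) makes it constant. Exactly one of the four
supersymmetries is preserved.

\subsection{Closed wave fronts}

We return to the general theory. Consider a supersymmetric solution on
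$I\times\mathbb{R}\times\Sigma$, where $I$ is an open interval with coordinate
$u$, $\partial_{v}$ translates the factor $\mathbb{R}$, $l=\Omega^{-2}du$, and
$\Sigma$ is a closed connected surface.

By Eqs.~(\ref{eq:frontO}) and (\ref{eq:key}), $\partial\pb\Omega\geq0$. Hence
$\Omega$ is constant on each front, and the same equations give $W=\cD_{i}W=0$
on the solution. We reparametrize $u$ so that $\Omega=1$. Then $l$ is
covariantly constant, and $i\epsilon$ is a second Killing spinor. From
$\pb\log\mu=i\Q_{\zb}$ and Eq.~(\ref{eq:Q}), the Gaussian curvature of the
fronts is
\begin{equation}
-\rho^{-1}\partial\pb\log\rho=-i\rho^{-1}(d\Q)_{z\zb}
=\rho^{-1}\G_{i\jb}\D_{z}Z^{i}\,\overline{\D_{z}Z^{j}}+\cP_{\Lambda}\cP^{\Lambda}\geq0 .
\end{equation}
Since $im\wedge\bar m$ orients them, the fronts are spheres or flat tori. These
steps parallel those taken in Ref.~\cite{GP2} for near-horizon geometries.

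To control the dependence on $u$ we use a focusing argument, like that used for
Ricci-flat fronts in Ref.~\cite{AGK}. Globally,
$ds^{2}=2du(dv+Hdu+\omega)+\mathsf{g}$, with $\mathsf{g}(u)$ a metric on
$\Sigma$. The shift $v\to v+\lambda$ changes the expansion
$\frac12\mathsf{g}^{ab}\dot{\mathsf{g}}_{ab}-\nabla^{a}\omega_{a}$ by
$-\nabla^{2}\lambda$. Solving a Poisson equation on each front, we make the
expansion a function of $u$ alone. Passing to coordinates that follow the flow
of $\partial_{u}-\omega^{a}\partial_{a}$, we then set $\omega=0$. In these
coordinates
\begin{equation}
\tfrac12\dot{\mathsf{g}}_{ab}=(\dot a/a)\,\mathsf{g}_{ab}+s_{ab},
\end{equation}
where $s_{ab}$ is traceless and $a(u)^{2}$ is the area of the front.
Eqs.~(\ref{eq:NEC}) and (\ref{eq:Ruu}) give
\begin{equation}
\label{eq:focus}
-\nabla^{2}H-2\,\frac{\ddot a}{a}
=s_{ab}s^{ab}+2\G_{i\jb}\D_{u}Z^{i}\D_{u}\bar Z^{\jb}
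+\re f_{\Lambda\Sigma}\,\mathsf{g}^{ab}F^{\Lambda}_{ua}F^{\Sigma}_{ub}.
\end{equation}
Integrating over $\Sigma$, we see that $a$ is concave.

As $du$ is covariantly constant, $u$ is an affine parameter on the null
geodesics that cross the fronts. Null completeness thus requires
$I=\mathbb{R}$, and a positive concave function on $\mathbb{R}$ is constant.
Each term on the right of Eq.~(\ref{eq:focus}) must then vanish. It follows that
$H=H(u)$, which can be absorbed in $v$, and that in the gauge $A_{u}=0$ nothing
depends on $u$. We conclude:

\begin{quote}
\itshape
A supersymmetric solution with closed wave fronts has $W=\cD_{i}W=0$, preserves
at least two supersymmetries, and has spheres or flat tori as fronts. If it is
null geodesically complete, it is a product $\mathbb{R}^{1,1}\times\Sigma$ with
all fields independent of $u$ and $v$.
\end{quote}

Completeness cannot be dropped. In the theory of Section~\ref{sec-ungauged}, any
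curve $Z^{i}(u)$ gives a wave with toroidal fronts and $\omega=H=A=0$. One only
has to choose $Y(u)$ so that $q=0$ and
$\partial_{u}^{2}\sqrt h=-\G_{i\jb}\dot Z^{i}\dot{\bar Z}{}^{\jb}\sqrt h$, on an
interval where $h>0$.

\section{Conclusions}
\label{sec-conclusions}

We have constructed, locally, all the supersymmetric solutions of matter-coupled
$N=1,d=4$ supergravity with a superpotential and a gauging. These couplings
deform the holomorphicity conditions of the ungauged theory into
Eqs.~(\ref{eq:front}), but they do not change the amount of free data, and the
equations of motion place no local restriction on the dependence of those data
on $u$. When both couplings are absent the whole solution is given by
Eq.~(\ref{eq:closed}). Globally the situation is different: with closed fronts,
completeness removes all dependence on $u$.

For general couplings our solution is a convergent iteration on small discs, not
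a closed formula. We have not determined which data extend to complete
non-compact fronts, and we have not treated gaugings that require generalized
Chern--Simons terms. The first of these questions includes the existence of
gravitating domain-wall junctions in a given model, for which
Eqs.~(\ref{eq:front}) and the identity (\ref{eq:key}) should be a useful
starting point.

\appendix

\section{The null component of the Ricci tensor}

Let $\hat g=2du(dv+Hdu+\omega)+\mathsf{g}_{ab}dx^{a}dx^{b}$ be independent of
$v$. Then $\partial_{v}$ is covariantly constant, so that
$\hat\Gamma^{u}_{\mu\nu}=\hat\Gamma^{\lambda}_{v\mu}=0$ and $\hat R_{v\mu}=0$.
The Christoffel symbols that we need are
\begin{equation}
\hat\Gamma^{a}_{uu}=\mathsf{g}^{ab}(\dot\omega_{b}-\partial_{b}H),
\qquad
\hat\Gamma^{a}_{bu}=\tfrac12\mathsf{g}^{ac}\left[\dot{\mathsf{g}}_{bc}+(d\omega)_{bc}\right].
\end{equation}
We apply the identity
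$\hat R_{\mu\nu}X^{\mu}X^{\nu}=\hat\nabla\cdot(\hat\nabla_{X}X)
-X(\hat\nabla\cdot X)-\hat\nabla_{\mu}X^{\nu}\hat\nabla_{\nu}X^{\mu}$
to $X=\partial_{u}$ and obtain
\begin{equation}
\label{eq:Ruu}
\hat R_{uu}=\nabla^{a}(\dot\omega_{a}-\partial_{a}H)
-\tfrac12\partial_{u}(\mathsf{g}^{ab}\dot{\mathsf{g}}_{ab})
-\tfrac14\mathsf{g}^{ac}\mathsf{g}^{bd}
\left[\dot{\mathsf{g}}_{ab}\dot{\mathsf{g}}_{cd}-(d\omega)_{ab}(d\omega)_{cd}\right].
\end{equation}
For $\mathsf{g}=4h\,dz\,d\zb$, the terms containing $\dot{\mathsf{g}}$ add up to
$-2\partial_{u}^{2}\sqrt h/\sqrt h$. By Eq.~(\ref{eq:twist}) the last term is
$2q^{2}$.

The metric (\ref{eq:metric}) is $\Omega^{-2}\hat g$. For the null vector
$N=\partial_{u}-H\partial_{v}$, the conformal rescaling adds to $\hat R_{uu}$
the term
$2\Omega^{-1}\hat\nabla_{u}\hat\nabla_{u}\Omega
=2\Omega^{-1}(\ddot\Omega-\hat\Gamma^{a}_{uu}\partial_{a}\Omega)$. Therefore
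\begin{equation}
\label{eq:RNN}
R_{\mu\nu}N^{\mu}N^{\nu}
=\rho^{-1}\left\{\partial\left[\Omega^{-2}(\dot\omega_{\zb}-\pb H)\right]+\cc\right\}
+2q^{2}-2\frac{\partial_{u}^{2}\sqrt h}{\sqrt h}+2\frac{\ddot\Omega}{\Omega}.
\end{equation}

\end{document}
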